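\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The Shearer--Kleitman Conjecture for Large Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shearer and Kleitman conjectured in 1979 that the hypercube $Q_n$ has $\lfloor n/2\rfloor+1$ pairwise orthogonal chain decompositions, which is the largest number possible. The best previous construction gave four. We prove the conjecture for all sufficiently large $n$. The main tool is an edge-coloring theorem for the graph between two consecutive levels of $Q_n$, which rests on a local count of the minimal cuts of that graph. We also construct $\lfloor n^{1/100}\rfloor$ almost orthogonal symmetric chain decompositions of $Q_n$ for large $n$, where again only four were known.
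\end{abstract}

\maketitle

\section{Introduction}
The hypercube $Q_n$, the poset of subsets of $[n]=\{1,\ldots,n\}$, can be partitioned into $\binom{n}{\lfloor n/2\rfloor}$ chains and no fewer. Two such partitions are \textit{orthogonal} if no two sets lie in a common chain in both. Shearer and Kleitman \cite{SK} introduced this notion to bound the probability that two random sets are comparable. They found two orthogonal decompositions, and conjectured that there are always $\lfloor n/2\rfloor+1$ pairwise orthogonal ones. There cannot be more: a set of size $\lceil n/2\rceil-1$ shares its chain with one of its $\lfloor n/2\rfloor+1$ supersets of size $\lceil n/2\rceil$, and it needs a different superset in each decomposition.

Spink \cite{Spink} obtained three orthogonal decompositions for $n\ge 24$. He introduced almost orthogonal symmetric chain decompositions, and showed how to pass from such families in small cubes to a family in their product. D\"aubel, J\"ager, M\"utze and Scheucher \cite{DJMS} combined his product theorem with a computer search to obtain four decompositions for $n\ge 60$, and they verified the conjecture for $n\le 7$. For the weaker requirement that symmetric chain decompositions be edge-disjoint, studied by Gregor, J\"ager, M\"utze, Sawada and Wille \cite{GJMSW}, they obtained five for $n\ge 90$. These product constructions preserve the number of decompositions, so they cannot make it grow with $n$.

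In this paper we prove the conjecture for large $n$. We grow all the decompositions at once, outward from the middle level, giving each its own color. Adding a level amounts to coloring edges between two consecutive levels while avoiding certain \textit{conflicts}, since two chains which have met must not meet again. There are two difficulties.

The first is that there is no room to spare: at the middle of the cube every edge must be used. K\H{o}nig's theorem gives such a coloring, but with no control over conflicts. We therefore halve the graph and the set of colors repeatedly, almost at random, and repair the degrees exactly with a flow each time. Eventually the conflicts are so rare that we can separate them by hand, and K\H{o}nig's theorem is applied only inside pieces where it can do no harm. Each flow exists if one inequality holds for every minimal cut. The graph has exponentially many vertices and degree at most $n$, so a union bound over cuts fails. We show instead that so few minimal cuts pass through a given edge that the Lov\'asz Local Lemma applies.

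The second difficulty is to keep the number of conflicts small from one level to the next. Our coloring is random enough to drive chains apart, so that after a bounded number of steps only polylogarithmically many of the chains which have met a given chain can threaten it at any one set.

Several ingredients have precedents. Splitting a bipartite graph at random and then restoring regularity was used for dense graphs by Kang, Kelly, K\"uhn, Methuku and Osthus \cite{KKKMO}, and recursively, with the Local Lemma, by Jain and Pham \cite{JP}. Bilu and Linial \cite{BL} applied the Local Lemma to all connected vertex sets of a graph. Our count of cuts combines Karger's tree-packing argument \cite{Karger} with the fact, due to Babson and Benjamini \cite{BB} and Tim\'ar \cite{Timar}, that minimal cuts are coarsely connected when short cycles generate the cycle space. Extending symmetric chains at both ends by one matching problem is an idea of Griggs \cite{Griggs}; see also Tomon \cite{Tomon}.

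The paper is organized as follows.
\begin{itemize}
\item Sections 2 and 3 contain the definitions and the main results.
\item Section 4 collects tools on flows and probability, counts minimal cuts, and shows how to drive chains apart.
\item Section 5 splits the graph between two levels into balanced pieces.
\item Section 6 colors this graph without conflicts.
\item Section 7 proves the conjecture for large $n$.
\item Sections 8 and 9, which do not use Sections 5--7, treat symmetric chains.
\end{itemize}

\section{Definitions}
Throughout, $n$ is sufficiently large and $\lambda=\ln n$. We write $L_j$ for the family of $j$-subsets of $[n]$, called \textit{level} $j$, and $N_j=\binom nj$. A chain is \textit{symmetric} if for some $j$ it consists of one set from each of the levels $j,j+1,\ldots,n-j$. The least and greatest elements of a chain are its \textit{bottom} and \textit{top}.

\begin{defn}
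Decompositions of $Q_n$ into $\binom{n}{\lfloor n/2\rfloor}$ chains are \textit{orthogonal} if any two chains from different decompositions share at most one element. Following \cite{Spink}, symmetric chain decompositions are \textit{almost orthogonal} if the same holds, except that two chains of size $n+1$ share exactly $\varnothing$ and $[n]$.
\end{defn}

\begin{defn}
For $0\le \ell\le (n-1)/2$, the \textit{layer} $G=G_\ell$ is the bipartite inclusion graph between $X=L_\ell$ and $Y=L_{\ell+1}$. It is connected. Vertices of $X$ have degree $D=n-\ell$ and vertices of $Y$ have degree $d=\ell+1$. We identify subgraphs with sets of edges. A subgraph is \textit{$s$-balanced} if it has degree at least $s$ at every vertex of $X$ and at most $s$ at every vertex of $Y$. Given a set of colors, an \textit{option} is a pair $(e,c)$ of an edge and a color.
\end{defn}

Note that every layer is $(\lfloor n/2\rfloor+1)$-balanced.

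\begin{defn}
For $S\subset X\cup Y$, the \textit{cut} $K$ of $S$ is the set of edges with exactly one end in $S$. Let $K^+$ consist of those whose end in $S$ lies in $X$, and let $K^-=K\setminus K^+$. For a function $f$ on the edges, put $f(Z)=\sum_{e\in Z}f(e)$ and $\langle f,K\rangle=f(K^+)-f(K^-)$. The cut is a \textit{bond} if $S$ and its complement are both nonempty and connected. Bonds are exactly the minimal nonempty cuts, and each comes with two choices of $K^+$. Put $w_K=|K|/d$. A subgraph $F$ is \textit{$\rho$-thick} if $|F\cap K|\ge \rho w_K$ for every bond $K$, and \textit{$\eta$-thin} if $|F\cap K|\le \eta w_K$ for every bond $K$.
\end{defn}

\begin{defn}
An indexed family of subsets $V_\alpha$ of a finite set $\Omega$, with weights $w_\alpha\ge1$, is \textit{local} if for some constant $A$ independent of $n$,
\[
|V_\alpha|\le n^Aw_\alpha\quad\text{for all }\alpha,\qquad \sum_{\alpha:\,e\in V_\alpha}n^{-Aw_\alpha}\le n^A\quad\text{for all }e\in\Omega.
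\]
Given independent random variables indexed by $\Omega$, a family of events is local if event $\alpha$ is determined by the variables in $V_\alpha$ for such a family. A \textit{family of tests} is a local family with all weights equal to $1$.
\end{defn}

How large $n$ must be may depend on $A$. Locality is preserved, with a larger constant, if we shrink the sets, take a union of $n^{O(1)}$ families, or replace each set by its closed neighborhood in a graph on $\Omega$ of maximum degree $n^{O(1)}$.

\section{Main Results}
Our first result is proved in Section 7, and our second in Section 9.

\begin{thm}\label{main}
For all sufficiently large $n$, the hypercube $Q_n$ has $\lfloor n/2\rfloor+1$ orthogonal chain decompositions. They can be chosen so that no chain skips a level.
\end{thm}

This number is optimal. The chains we construct need not be symmetric, and for symmetric chains we prove the following.

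\begin{thm}\label{sym}
For all sufficiently large $n$, the hypercube $Q_n$ has $\lfloor n^{1/100}\rfloor$ almost orthogonal symmetric chain decompositions.
\end{thm}

This improves the bounds three of \cite[Theorem 3.1]{Spink} and four of \cite{DJMS}. Almost orthogonal decompositions are edge-disjoint, so it also improves the bound five of \cite{DJMS} for that problem.

Two questions remain open. Our threshold for $n$ is enormous, so the Shearer--Kleitman conjecture is not settled for the finitely many $n\ge 8$ below it. Also, we do not reach $\lfloor n/2\rfloor+1$ with symmetric chains, as conjectured for edge-disjoint decompositions in \cite{GJMSW}. The exponent $1/100$ has not been optimized.

\section{Groundwork}
\subsection{Flows in a layer}
For a function $f$ on the edges of a layer, let $\deg_f(v)$ be the sum of $f$ over the edges at $v$. We use three standard facts (see \cite{Schrijver}).

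\begin{itemize}
\item[(F1)] Let $f,a,b$ be functions on the edges with $a\le b$, where $b$ may take the value $\infty$. If $\langle f,K\rangle\le b(K^+)-a(K^-)$ for every bond $K$, with either choice of $K^+$, then there is $g$ with $a\le g\le b$ and $\deg_g=\deg_f$.
\item[(F2)] If $g$ takes values in $[0,1]$, then there is a subgraph which contains every edge with $g=1$, contains no edge with $g=0$, and has degree $\lfloor \deg_g(v)\rfloor$ or $\lceil \deg_g(v)\rceil$ at every $v$.
\item[(F3)] An $s$-balanced subgraph contains $s$ disjoint matchings, each covering $X$.
\end{itemize}

Fact (F1) is the Gale--Hoffman theorem with the edges directed from $X$ to $Y$. That theorem asks for the inequality on all cuts, but every cut is a disjoint union of bonds with the same signs: pass to the components of $S$, and then to the components of their complements. Fact (F2) is the integrality theorem for flows. Fact (F3) is K\H{o}nig's edge-coloring theorem, applied after reducing the degrees in $X$ to $s$.

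\subsection{Counting bonds}
The following lemma is the only structural information about layers that we need.

\begin{lem}\label{bonds}
In a layer with $d\ge2$, every bond has at least $d$ edges, and each edge lies in at most $n^{122t/d}$ bonds of size $t$. Consequently the bonds $K$, with weights $w_K$, form a local family.
\end{lem}
\begin{proof}
We measure distances between edges in the line graph, where a ball of radius $r$ has at most $n^r$ elements. A set of edges is \textit{$r$-linked} if it becomes connected when edges at distance at most $r$ are joined. Write $x+a$ and $x-b$ for adding and deleting an element. For an edge $e=\{x,x+a\}$ and elements $b\in x$ and $b'\notin x+a$, there is a hexagon
\[
x,\quad x+a,\quad x+a-b,\quad x+a-b+b',\quad x-b+b',\quad x+b'.
\]
As $d\le D$, we may choose an injection $b\mapsto b'$. This gives $d-1$ hexagons which pairwise share only the edge $e$. A cut meets every cycle in an even number of edges, so a cut containing $e$ has at least $d$ edges within distance $3$ of $e$. In particular $G$ is $d$-edge-connected. By the theorem of Tutte and Nash-Williams (see \cite{Schrijver}), we may fix $\lfloor d/2\rfloor\ge d/3$ edge-disjoint spanning trees.

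Next we claim that hexagons generate the cycle space over $\mathbb F_2$ of the graph between any two consecutive levels of any cube. We use induction on the dimension. The edges $\{x,x+n\}$ form a cut, so a cycle contains an even number of them. Two of them with $|x\triangle x'|=2$ lie on a hexagon containing no third one, and any two sets $x$ of the same size are connected by such exchanges. So by adding hexagons we can remove all these edges. What remains lies in two disjoint graphs of the same kind in $Q_{n-1}$, and the claim follows.

It follows that every bond $K$ is $3$-linked. Indeed, a maximal $3$-linked subset of $K$ meets each hexagon evenly. Hence it meets each cycle evenly and is a cut, and by minimality it equals $K$.

Now let $e\in K$ and $|K|=t$. Take a maximal set $Z\subset K$ containing $e$ whose elements are at pairwise distance at least $7$. The balls of radius $3$ about its elements are disjoint, so $|Z|\le t/d$. Every edge of $K$ is within distance $6$ of $Z$, so $Z$ is $15$-linked. One of the spanning trees, say $J$, has $|J\cap K|\le 3t/d$. Then $Z\cup(J\cap K)$ is a $15$-linked set of size at most $4t/d$ containing $e$. Such a set is traced out by a walk from $e$ with $2\lfloor 4t/d\rfloor$ steps of length at most $15$, so there are at most $n^{120t/d}$ of them. There are at most $d\,2^{4t/d}\le n^{2t/d}$ further choices for $J$ and $J\cap K$. These determine $K$, since a cut is determined by its intersection with a spanning tree.

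Finally, $|K|\le nw_K$ and $\sum_{K\ni e}n^{-123w_K}\le\sum_{t\ge d}n^{-t/d}\le 2$.
\end{proof}

\subsection{Probabilistic tools}
We use the Chernoff--Hoeffding bounds and the Local Lemma as in \cite{AS}, together with two upper tail bounds. Both hold when $z\ge e^2\mu$.
\begin{itemize}
\item[(P1)] A sum of independent variables in $[0,1]$ with mean at most $\mu$ is at least $z$ with probability at most $e^{-z}$.
\item[(P2)] Suppose each of a collection of events depends on a specified set of independent variables, and their probabilities sum to at most $\mu$. The probability that at least $z$ of them with pairwise disjoint sets of variables occur is at most $e^{-z}$.
\end{itemize}
The second is the disjointness lemma of Erd\H{o}s and Tetali \cite{ET}: for integer $z$ the probability is at most $\mu^z/z!$.

\begin{lem}\label{lll}
If each event $\alpha$ of a local family has probability at most $\exp(-\lambda^2w_\alpha)$, then with positive probability none of them occurs.
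\end{lem}
\begin{proof}
Put $x_\alpha=\exp(-(\lambda^2-1)w_\alpha)$. Then $x_\alpha\le\frac12n^{-2A}n^{-Aw_\alpha}$, so $\sum_{\alpha:\,e\in V_\alpha}x_\alpha\le\frac12n^{-A}$ for each $e$. Therefore
\[
x_\alpha\prod_{\beta:\,V_\beta\cap V_\alpha\ne\varnothing}(1-x_\beta)\ge x_\alpha\exp(-|V_\alpha|n^{-A})\ge\exp(-\lambda^2w_\alpha),
\]
which is the hypothesis of the general Local Lemma.
\end{proof}

\subsection{Driving chains apart}
In both constructions, chains of at most $n$ colors are extended downward one level at a time. When level $j$ has just been reached, each $y\in L_j$ is the bottom of exactly one chain of each color. In the next step, the option $(xy,c)$ stands for adding $x$ to the chain of color $c$ with bottom $y$. A chain which is not extended is never extended again.

\begin{lem}[Separation Lemma]\label{sep}
Fix constants $a,\epsilon>0$ such that $T=a/\epsilon+1$ is an integer. Suppose that before each step we may name a family of tests $W$, which are sets of options, and that the set $M$ of options used in the step then satisfies
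\[
|M\cap W|\le n^{-2\epsilon}|W|+\lambda^4
\]
for each of them. Suppose that, on reaching level $j$, each chain $C$ with bottom $y\in L_j$ is assigned a set $\mathcal N_j(C)$ of at most $n^a$ chains. Then the tests can be named so that the following holds. For all such $j,C,y$ and all $u\in L_{j-T}$ with $u\subset y$, at most $3\lambda^4$ chains of $\mathcal N_j(C)$ reach level $j-T+1$ at a superset of $u$.
\end{lem}
\begin{proof}
Fix $j,C,u$, and let $\nu_s$ count the chains of $\mathcal N_j(C)$ which reach level $j-s$ at a superset of $u$. For $0\le s\le T-2$, in the step from level $j-s$, name as a test the set of options which extend one of these $\nu_s$ chains by a superset of $u$. It has at most $T\nu_s$ elements, so $\nu_{s+1}\le n^{-\epsilon}\nu_s+\lambda^4$. As $\nu_0\le n^a$, we get $\nu_{T-1}\le1+2\lambda^4$.

Each test has polynomial size. An option $(xy',c)$ lies in at most $Tn^{2T+1}$ tests: there are at most $T$ choices of $j$, at most $n^T$ of $u\subset x$, at most $n^T$ of $y\supset u$, and at most $n$ for the color of $C$. So the tests of each step form a local family.
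\end{proof}

The conclusion involves only the steps down to level $j-T+1$. We may therefore use it when carrying out the step to level $j-T$.

\section{Splitting a layer}
In this section we split a thick balanced graph into thick balanced pieces, in such a way that each edge goes almost where a random choice sends it.

Given a set $P$ of $s$ colors, define \textit{palettes} $P_\omega$, indexed by binary strings, by repeated halving. The empty string has palette $P$, and $P_\omega=P_{\omega0}\sqcup P_{\omega1}$ with the two sizes differing by at most one. Thus $|P_\omega|$ is within $1$ of $2^{-|\omega|}s$.

Given an integer $R\ge 1$ and subgraphs $H\subset F$, we give each $e\in F$ a \textit{label} $(\xi_e,\tau_e)\in\{0,1\}^R\times[2R]$. On $F\setminus H$ the labels are independent and uniform. On $H$ the string $\xi_e$ is prescribed arbitrarily, and $\tau_e=2R$. A string $\omega$ of length at most $R$ \textit{fits} $e$ if it agrees with $\xi_e$ in each of its positions, except possibly position $\tau_e$. At most two strings of each length fit an edge, and only one does if $\tau_e$ exceeds that length.

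\begin{lem}[Splitting Lemma]\label{split}
In a layer with $d\ge2$, let $F$ be $s$-balanced and $\rho$-thick, with $s\le n$. Let $H\subset F$ be $\eta$-thin, with $\eta\ge1$, and suppose that
\[
2^{-R}\min(s,\rho)\ge\eta\lambda^{10}.
\]
Suppose we are also given a local family of events, determined by the labels, with probabilities at most $\exp(-\lambda^4w_\alpha)$. Then there are labels for which none of these events occurs, and a partition of $F$ into graphs $F_\omega$, $\omega\in\{0,1\}^R$, such that $F_\omega$ is $|P_\omega|$-balanced and $2^{-R-2}\rho$-thick, and $\omega$ fits every edge of $F_\omega$.
\end{lem}
\begin{proof}
Note that $R\le2\lambda$. For a bond $K$ and $0\le i\le R$, put $m_i=2^{-i}|F\cap K|$. The hypotheses give $m_i\ge\lambda^{10}w_K$ and $|H\cap K|\le\lambda^{-10}m_i$. For a string $\omega$ of length $i$, consider the following conditions.
\begin{itemize}
\item[(a)] The string $\omega$ fits at most $3m_i$ edges of $F\cap K$.
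\item[(b)] For each $j\in[2R]$, at least $m_i/(4R)$ edges $e\in (F\setminus H)\cap K$ have $\tau_e=j$ and have $\xi_e$ beginning with $\omega$.
\end{itemize}
The expected counts are at most $(2+o(1))m_i$ in (a), and $(1-o(1))m_i/(2R)$ in (b). By Chernoff's bound, each condition fails with probability at most $\exp(-\lambda^4w_K)$. Add these failures to the given events. The family remains local by Lemma \ref{bonds}.

We fix the labels in rounds. Round $0$ fixes all $\tau_e$, and round $i\ge 1$ fixes the $i$th bit of every $\xi_e$. We require that after round $i$, each event $\alpha$ has conditional probability at most
\begin{equation}\label{markov}
\exp\big(-(\lambda^4-(i+1)\lambda^2)w_\alpha\big).
\end{equation}
If this held in the previous rounds, then by Markov's inequality it fails for $\alpha$ in round $i$ with probability at most $\exp(-\lambda^2w_\alpha)$. These failures form a local family in the variables of the round, so Lemma \ref{lll} takes care of round $0$. The bound \eqref{markov} is less than $1$, so an event which is already determined does not occur. In particular, after round $i$, conditions (a) and (b) hold for strings of length $i$.

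Start with $F$ as the graph of the empty string. Suppose that after round $i-1$ we have partitioned $F$ into $|P_\omega|$-balanced graphs $F_\omega$, $|\omega|=i-1$, with $\omega$ fitting every edge of $F_\omega$. For each such $\omega$, let
\[
B=\{e\in F_\omega:\tau_e=i\},\qquad \theta=|P_{\omega1}|/|P_\omega|,
\]
so that $|\theta-\frac12|\le\lambda^{-10}$. Define $h$ to be $\frac12$ on $B$, the $i$th bit of $\xi_e$ on $F_\omega\setminus B$, and $0$ outside $F_\omega$. Put $f=\theta1_{F_\omega}-h$.

Let $K$ be a bond, and write $m=m_{i-1}$. By (a) we have $|F_\omega\cap K|\le3m$. By (b) we have $|B\cap K|\ge m/(4R)$, because $\omega$ is the only string of length $i-1$ fitting an edge counted in (b) with $j=i$. In the randomness of round $i$, the mean of $\langle f,K\rangle$ has absolute value at most
\[
3m\lambda^{-10}+|H\cap K|\le m/(16R).
\]
By Hoeffding's inequality, $\langle f,K\rangle$ differs from its mean by more than $m/(16R)$ with probability at most $2\exp(-m/(384R^2))\le\exp(-\lambda^2w_K)$. So Lemma \ref{lll} lets us carry out round $i$ so that \eqref{markov} holds and, for all $\omega$ and $K$,
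\[
|\langle f,K\rangle|\le m/(8R)\le\tfrac12|B\cap K|.
\]

By (F1) there is $g$ supported on $B$ with $|g|\le\frac12$ and $\deg_g=\deg_f$. Then $h+g$ takes values in $[0,1]$, and its degrees are $\theta$ times those of $F_\omega$. Round it by (F2) to a graph $F_{\omega1}$, and put $F_{\omega0}=F_\omega\setminus F_{\omega1}$. At a vertex of degree $t$ in $F_\omega$, the two new degrees are $\theta t$ and $(1-\theta)t$, each rounded up or down. Since $\theta|P_\omega|=|P_{\omega1}|$ and $(1-\theta)|P_\omega|=|P_{\omega0}|$ are integers, both graphs are balanced as required. Edges outside $B$ follow their $i$th bit, so the fitting condition is preserved.

After round $R$, none of the events occurs. Every edge with $\xi_e=\omega$ and $\tau_e>R$ lies in $F_\omega$. By (b), each bond contains at least $m_R/4\ge2^{-R-2}\rho w_K$ such edges.
\end{proof}

\section{Coloring a layer without conflicts}
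We can now prove the coloring theorem which performs one step of the construction.

\begin{thm}\label{color}
Let $G$ be any layer, and take $k=\lfloor n/2\rfloor+1$ colors. Suppose that certain pairs of options, on distinct edges with a common vertex, are declared to \textit{conflict}, and that each option conflicts with at most $\lambda^5$ others. Suppose we are given a family of tests on the set of options. Then there is a set $M$ of options such that:
\begin{enumerate}
\item no two options of $M$ conflict or lie on the same edge;
\item the edges which have any given color in $M$ form a matching covering $X$;
\item $|M\cap W|\le n^{-1/2}|W|+\lambda^4$ for every test $W$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $R$ with $n^{3/4}\le2^R<2n^{3/4}$. The palettes $P_\omega$, $\omega\in\{0,1\}^R$, have sizes between $n^{1/4}/5$ and $n^{1/4}$. Give all edges of $G$ random labels as in Section 5, with $H=\varnothing$. Call $(e,c)$ \textit{listed} if $c\in P_\omega$ for some $\omega\in\{0,1\}^R$ fitting $e$. Each edge has at most $2n^{1/4}$ listed options, and each option is listed with probability at most $p=2n^{-3/4}$. We will use only listed options.

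Let $\Gamma$ be the graph on the edges of $G$ in which $e$ and $e'$ are adjacent if a listed option on $e$ conflicts with a listed option on $e'$. Call $e$ \textit{risky} if it has a neighbor in $\Gamma$.

If $d\ge n/4$, let $\mathcal K$ be the family of bonds. If $d<n/4$, let $\mathcal K$ instead be the family of stars at the vertices of $X$, and set $w_K=1$ for each of them. In both cases $\mathcal K$ is local and $|K|\le nw_K$. We want to avoid the following events.
\begin{itemize}
\item[(E1)] For a test $W$: more than $n^{-1/2}|W|+\lambda^4$ edges carry a listed option of $W$.
\item[(E2)] For an edge $e$: its degree in $\Gamma$ exceeds $\lambda^4$.
\item[(E3)] For $K\in\mathcal K$ and $\omega\in\{0,1\}^R$: there are at least $\lambda^4w_K$ disjoint pairs $e,e'$, adjacent in $\Gamma$, such that $e\in K$ and $\omega$ fits $e$.
\end{itemize}
Give (E1) and (E2) weight $1$, and (E3) weight $w_K$. These events form a local family, and each has probability at most $\exp(-\lambda^4w)$, where $w$ is its weight. For (E1), use (P1) with $\mu=p|W|$. For (E2), condition on the label of $e$ and use (P1) with $\mu=2n^{1/4}\lambda^5p<1$. For (E3), use (P2) with $\mu=|K|\cdot p\cdot2n^{1/4}\lambda^5p\le w_K$.

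Suppose none of these events occurs. Then (3) holds for any set of listed options on distinct edges. Moreover, take a maximal collection of disjoint pairs as in (E3). Every risky edge of $K$ which $\omega$ fits either belongs to one of these pairs or is adjacent in $\Gamma$ to a member of one. Hence
\begin{equation}\label{risky}
\omega\text{ fits at most }2\lambda^4w_K(\lambda^4+1)\le\lambda^9w_K\text{ risky edges of }K.
\end{equation}

\textit{Case 1: $d<n/4$.} Here $D>3n/4$. Let $F_\omega=\{e:\xi_e=\omega\}$. We also avoid the events that $F_\omega$ has degree less than $0.7n2^{-R}$ at a given vertex of $X$, or more than $0.3n2^{-R}$ at a given vertex of $Y$. Each has probability $\exp(-\Omega(n^{1/4}))$, so Lemma \ref{lll} avoids all the events together. Now delete the risky edges. By \eqref{risky}, each $F_\omega$ loses at most $\lambda^9$ edges at each vertex of $X$. As $|P_\omega|=(\frac12+o(1))n2^{-R}$, what remains of $F_\omega$ is $|P_\omega|$-balanced. Color it from $P_\omega$ by (F3). No risky edge is used, so there are no conflicts.

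\textit{Case 2: $d\ge n/4$.} The layer is $k$-balanced and $d$-thick. Apply the Splitting Lemma with $F=G$, $H=\varnothing$, $\eta=1$ and the events (E1)--(E3). We obtain graphs $F_\omega$ which are $|P_\omega|$-balanced and $(n^{1/4}/32)$-thick. All options in $F_\omega\times P_\omega$ are listed, and by \eqref{risky} the risky edges of $F_\omega$ form a $\lambda^9$-thin set.

Choose $R'$ with $\lambda^{10}\le2^{R'}<2\lambda^{10}$. We split twice more. Each time we use fresh labels of length $R'$, no extra events, $\eta=\lambda^9$, and $H$ the set of risky edges in the graph being split. The graph $\Gamma$ stays fixed. In both splittings $\min(s,\rho)\ge n^{1/5}$, so the hypothesis of the Splitting Lemma holds.

First, since $\Gamma$ has maximum degree at most $\lambda^4$, we can give the risky edges strings in $\{0,1\}^{R'}$ so that adjacent edges get different strings. Split each $F_\omega$ with these strings prescribed, and call the resulting graphs \textit{pieces}. Each piece has its own palette, and no piece contains two edges adjacent in $\Gamma$.

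Second, color the pieces one at a time. Let $e$ be a risky edge of the current piece. At most $\lambda^4$ of its neighbors in $\Gamma$ have already been colored, and each rules out at most $\lambda^5$ colors on $e$. As $\lambda^9<2^{R'}$, one of the $2^{R'}$ subpalettes of the piece contains no color which is ruled out on $e$. Prescribe its string for $e$. Split the piece, and color each part from its subpalette by (F3).

Every color now gives a matching covering $X$. Two conflicting options of $M$ would lie on edges adjacent in $\Gamma$, hence in different pieces. But then the later of the two would have been ruled out.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $k=\lfloor n/2\rfloor+1$. We build the two halves of the cube one after the other. The graph $\mathcal R$ in the next lemma carries information from one half to the other.

\begin{lem}\label{half}
Let $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. Fix an integer $b\ge2$, put $T=4b+5$, and let $\mathcal R$ be a graph on $[k]\times L_m$ of maximum degree at most $n^b$. Then there are chains $C_{c,z}$, $(c,z)\in[k]\times L_m$, skipping no levels and with $C_{c,z}$ having top $z$, such that:
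\begin{enumerate}
\item the chains of each color $c$ partition $L_0\cup\cdots\cup L_m$;
\item any two of the chains share at most one element;
\item chains adjacent in $\mathcal R$ share no element of size at most $m-T$.
\end{enumerate}
Suppose in addition that
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\text{for every }(c,z)\text{ and every }u\subset z\text{ with }|u|>m-T,\\
\text{at most }\lambda^4\text{ neighbors }(c',z')\text{ of }(c,z)\text{ have }u\subset z'.
\end{gathered}
\end{equation}
Then we can arrange that chains adjacent in $\mathcal R$ share no element of size less than $m$.
\end{lem}
\begin{proof}
Start with the one-element chains $\{z\}$, and extend them through the layers $G_\ell$ for $\ell=m-1,\ldots,0$ using Theorem \ref{color}. On reaching level $j$, let $\mathcal N_j(C)$ consist of the other chains which so far meet $C$, and the chains adjacent to $C$ in $\mathcal R$. There are at most $n^{b+1}$ of these. Name tests by the Separation Lemma with $a=b+1$ and $\epsilon=1/4$, which gives our value of $T$.

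In the layer $G_\ell$, consider two options which add the same set $x$ to chains $C,C'$ with different bottoms. Declare them to conflict if $C$ and $C'$ already meet. Also declare them to conflict if $C$ and $C'$ are adjacent in $\mathcal R$, provided that $\ell\le m-T$ or that $(\dagger)$ is assumed. Two chains with the same bottom never receive the same $x$, since no edge is used twice. Thus Theorem \ref{color} preserves all the required properties, once we check its bound on conflicts.

Fix $C$ and $x$. Suppose first that a conflicting chain $C'$ meets $C$ at a set $v$ with $|v|<\ell+T$. Its bottom $y'$ is different from $v$ and satisfies $x\subset y'\subset v$. There are at most $T$ choices of $v$ and then at most $T$ choices of $y'$. By (2), the pair $v,y'$ determines $C'$. So there are at most $T^2$ such chains.

If $\ell+T\le m$, every other conflicting chain belongs to $\mathcal N_{\ell+T}(C)$ and reaches level $\ell+1$ at a superset of $x$. By the Separation Lemma there are at most $3\lambda^4$ of these. If $\ell+T>m$, other conflicts arise only from $\mathcal R$ when $(\dagger)$ is assumed, and $(\dagger)$ with $u=x$ bounds their number by $\lambda^4$. In both cases the total is at most $\lambda^5$.
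\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\lceil n/2\rceil$. Let $\mathcal R_1$ join distinct pairs $(c,z),(c',z')\in[k]\times L_m$ whenever $|z'\setminus z|\le13$. Its maximum degree is at most $n^{27}$. Lemma \ref{half}, with $b=27$ and $T=113$, gives \textit{lower chains} $C^-_{c,z}$.

Let $\mathcal R_2$ join two pairs if their lower chains share an element of size less than $m$. Its maximum degree is at most $mk\le n^2$. We apply Lemma \ref{half} to $\mathcal R_2$ after complementing all sets, with $b=2$ and $T=13$.

To verify $(\dagger)$, fix $(c,z)$ and a set $u\supset z$ with $|u|<m+13$. Let $(c',z')$ be a neighbor of $(c,z)$ in $\mathcal R_2$ with $z'\subset u$. The two pairs are adjacent in $\mathcal R_1$, so the common element $v$ of their lower chains has $m-113<|v|<m$. There are at most $113$ choices of $v\in C^-_{c,z}$, and then at most $2^{126}$ choices of $z'$ between $v$ and $u$. The two sets $v,z'$ determine the lower chain $C^-_{c',z'}$. So the number of such neighbors is bounded by a constant, and $(\dagger)$ holds.

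We obtain \textit{upper chains} $C^+_{c,z}$ with bottom $z$. For each $c$, the chains $C^-_{c,z}\cup C^+_{c,z}$ partition $Q_n$ into $N_m=\binom n{\lfloor n/2\rfloor}$ chains which skip no levels. Suppose two of these chains, of different colors, share two sets. By Lemma \ref{half}(2), the two sets cannot both have size at most $m$, or both have size at least $m$. So the lower chains meet below level $m$ and the upper chains meet above level $m$. This is excluded by the last conclusion of Lemma \ref{half} for $\mathcal R_2$.
\end{proof}

\section{Symmetric chains in the inner levels}
A symmetric chain must be extended at both ends or at neither, so we can no longer treat many colors together by K\H{o}nig's theorem. We use fewer colors and treat them one at a time. For the rest of the paper, put
\[
k=\lfloor n^{0.01}\rfloor,\qquad \Delta=\lceil n^{0.011}\rceil,\qquad r=\lceil n^{0.07}\rceil .
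\]
This section deals with the levels from $r$ to $n-r$.

\begin{thm}\label{inner}
There are $k$ decompositions of $L_r\cup\cdots\cup L_{n-r}$ into symmetric chains such that any two chains share at most one element, and such that the following holds for $j=r$.
\begin{equation}\tag{$\ast$}
\begin{gathered}
\text{If $C$ has its bottom in $L_j$, and this bottom contains $x\in L_{j-1}$, then fewer}\\
\text{than $\Delta$ other chains meet $C$ and have a bottom in $L_j$ containing $x$.}\\
\text{The same is true after complementing all sets.}
\end{gathered}
\end{equation}
\end{thm}

We need a way to thin out a set of options.

\begin{lem}\label{hit}
Let $\Gamma$ be a graph on $\Omega$ of maximum degree less than $\Delta$. Suppose we are given a family of tests on $\Omega$, and a local family of sets $Z_\alpha\subset\Omega$ with $|Z_\alpha|\ge\Delta^3\lambda^3w_\alpha$. Then there is an independent set $I$ such that $|I\cap Z_\alpha|\ge|Z_\alpha|/(10\Delta^3)$ for all $\alpha$, and $|I\cap W|\le8|W|/\Delta+\lambda^4$ for all tests $W$.
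\end{lem}
\begin{proof}
Sample the elements independently with probability $1/\Delta$, and let $I$ consist of the sampled elements with no sampled neighbor. Each $Z_\alpha$ contains at least $|Z_\alpha|/\Delta^2$ elements with pairwise disjoint closed neighborhoods. These belong to $I$ independently, each with probability at least $1/(e\Delta)$. By Chernoff's bound, the condition for $Z_\alpha$ fails with probability at most $\exp(-\lambda^2w_\alpha)$. By (P1), the condition for a test fails with probability at most $\exp(-\lambda^4)$. Now apply Lemma \ref{lll}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
For even $n$, start each color with the one-element chains of the middle level. For odd $n$, start with $k$ disjoint perfect matchings between the middle levels. We extend outward by one level on each side at a time. On reaching level $j$, let $\mathcal N_j(C)$ be the set of other chains which so far meet $C$. Name tests at both ends by the Separation Lemma, with $a=2$, $\epsilon=1/200$ and $T=401$.

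Suppose we have reached levels $j$ and $n-j$. Then $(\ast)$ holds for this $j$. Indeed, at most $2Tk$ other chains meet $C$ in one of its $T$ lowest or $T$ highest elements. Any other chain counted in $(\ast)$ belongs to $\mathcal N_{j-1+T}(C)$, and there are at most $3\lambda^4$ of those. Finally, $2Tk+3\lambda^4<\Delta$.

If $j>r$, we extend through $G_{j-1}$ and its complementary copy in the upper half of the cube. Here $d=j>r$. Let $\Omega$ be the set of options in these two layers. Join two options if they add the same set to two different chains which already meet. By $(\ast)$, this graph has maximum degree less than $\Delta$.

For each color $c$, and each bond $K$ of either layer with $|K^+|\ge|K^-|$, let $Z_{K,c}=K^+\times\{c\}$. These sets form a local family by Lemma \ref{bonds}, and $|Z_{K,c}|\ge rw_K/2$. Lemma \ref{hit} gives an independent set $I$ which passes the tests of the Separation Lemma and satisfies
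\[
|I\cap Z_{K,c}|\ge \frac{rw_K}{20\Delta^3}\ge\Delta^3\lambda^3w_K .
\]

Now take the colors in turn. Among the options of color $c$ in $I$, join a lower and an upper option if they extend the same chain, and the two sets they add are the ends of a chain of an earlier color. This graph has maximum degree less than $k$. By Lemma \ref{hit} again, it has an independent set $I_c$ meeting every $Z_{K,c}$.

In each of the two layers, apply (F1) with $f=1/D$ and $a=0$, taking $b=\infty$ on the edges of $I_c$ and $b=0$ elsewhere. Its hypothesis holds, because $\langle f,K\rangle>0$ only when $|K^+|>|K^-|$. We get nonnegative weights on $I_c$ with total $1$ at each set of the new levels, and total $d/D\le1$ at each set of levels $j$ and $n-j$.

These weights form a flow of value $N_{j-1}$ from $L_{j-1}$ to $L_{n-j+1}$, passing through the chains of color $c$ which reach level $j$. Each set and each chain carries at most one unit. An integral flow of the same value and with the same capacities extends some of these chains at both ends, using only options of $I_c$, and covers both new levels exactly once.

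Two chains which gain a common element did not meet before, because $I$ is independent. They do not gain common elements at both ends, because each $I_c$ is independent. So any two chains still share at most one element.
\end{proof}

\section{Proof of Theorem \ref{sym}}
Fix decompositions as in Theorem \ref{inner}. The remaining layers have degrees $d$ too small for the preceding argument. We complete them all together, choosing the longest chains first.

\subsection{Routes}
Call a chain with bottom in $L_r$ a \textit{trunk}. For $0\le\ell<r$, a \textit{$(c,\ell)$-route} is a symmetric chain with bottom in $L_\ell$ which contains a trunk of color $c$. Its \textit{ends} are its bottom and top. Its \textit{joints} are its elements in the levels $j$ and $n-j$ with $\ell<j\le r$.

Give all $(c,\ell)$-routes the same \textit{mass}, with total $N_\ell$. Each set in $L_r$ or $L_{n-r}$ lies in exactly one trunk of color $c$. Hence, for $\ell\le j\le r$, the $(c,\ell)$-routes through a given set of level $j$ or $n-j$ have mass $N_\ell/N_j$. This mass is shared equally among the $\binom{n-j}{r-j}$ trunks which extend to that set. In particular, the $(c,\ell)$-routes with a given end have mass $1$. Since $\sum_{\ell<j}N_\ell/N_j\le2r/n$, the routes having a given set as a joint have total mass at most $2kr/n$.

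Two routes \textit{clash} if they have a common joint. They also clash if their trunks are different and meet, and the routes share an element outside the levels $r,\ldots,n-r$.

\begin{lem}\label{clash}
The routes which clash with a given route have total mass at most $n^{-0.8}$.
\end{lem}
\begin{proof}
Common joints account for mass at most $4kr^2/n$. For the other kind of clash, let $v$ be the element of the given route at level $j$ or $n-j$, where $j<r$. The routes through $v$ and a given trunk have total mass at most $2/\binom{n-j}{r-j}$. If $j=r-1$, this is at most $3/n$, and by $(\ast)$ fewer than $\Delta$ trunks are relevant. If $j\le r-2$, it is at most $5/n^2$, and at most $(n+1)k$ trunks are relevant. The total is at most $(4kr^2+6\Delta+12kr)/n\le n^{-0.8}$.
\end{proof}

Put $\theta=n^{-1/4}$. A pair $(x,x')\in L_\ell\times L_{n-\ell}$ is \textit{heavy} for color $c$ if the $(c,\ell)$-routes with these ends have mass more than $\theta$. For each color, a set lies in at most $1/\theta$ heavy pairs. A route is \textit{light} if its ends are not a heavy pair for its color.

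\begin{lem}\label{expand}
Let $1\le\ell<r$, and let $S\subset L_\ell$ and $U\subset L_{n-\ell}$ satisfy $|U|\le|S|\le2N_\ell/3$. For each color $c$, the light $(c,\ell)$-routes with bottom in $S$ and top outside $U$ have mass at least $|S|/(20r)$. The same holds with the two levels exchanged.
\end{lem}
\begin{proof}
Let $\kappa=N_\ell/N_r$ and $m=\binom r\ell\ge3$. To each trunk $C$ of color $c$ attach an $m\times m$ array. Its rows are the possible bottoms of $(c,\ell)$-routes through $C$, and its columns are the possible tops. The routes belonging to each cell have mass $\kappa/m^2$. Let $a_C$ be the fraction of rows in $S$, and $u_C$ the fraction of columns in $U$. Then $\kappa\sum a_C=|S|$ and $\kappa\sum u_C=|U|$.

Consider the walk on $L_\ell$ which moves to a random superset in $L_r$ and back to a random subset. Its eigenvalues are
\[
\binom{r-i}{\ell-i}\binom{n-\ell-i}{r-\ell}\Big/\binom r\ell\binom{n-\ell}{r-\ell},\qquad 0\le i\le\ell,
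\]
by the standard theory of the Johnson scheme \cite{GM}. The second largest is at most $\ell/r\le1-1/r$, so
\begin{equation}\label{gap}
\kappa\sum a_C(1-a_C)\ge\frac{|S|}r\Big(1-\frac{|S|}{N_\ell}\Big)\ge\frac{|S|}{3r}.
\end{equation}

Call a row of $C$ \textit{exceptional} if it contains two heavy cells, or a heavy cell whose column contains another. Fix $x\in S$. If $x$ is an exceptional row of $C$, then $C$ has one of at most $\theta^{-2}$ specified pairs of columns, or one of at most $\theta^{-2}$ specified rows besides $x$. Two given rows, or two given columns, occur in at most $\binom{n-\ell-1}{r-\ell-1}\le\frac rn\binom{n-\ell}{r-\ell}$ trunks of color $c$. Let $b_C$ be the fraction of rows which are in $S$ and not exceptional. As $\kappa/m=1/\binom{n-\ell}{r-\ell}$, we obtain
\begin{equation}\label{exc}
\kappa\sum(a_C-b_C)\le2rn^{-1/2}|S|.
\end{equation}

Let $g_C$ be the fraction of cells which are not heavy, have their row in $S$, and have their column outside $U$. Put $\psi(t)=t+t(1-t)/2$, so that $\psi(t)\le\min(1,3t/2)$ on $[0,1]$. We claim that
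\[
\psi(b_C)\le u_C+3g_C .
\]
Consider the rectangle formed by the non-exceptional rows in $S$ and the columns outside $U$. Its heavy cells lie in distinct rows and distinct columns. If the rectangle is a single cell, then $\psi(b_C)\le3/(2m)\le1-1/m=u_C$. Otherwise at most half of its cells are heavy, so $g_C\ge b_C(1-u_C)/2$, and
\[
\psi(b_C)=\psi(b_C)u_C+\psi(b_C)(1-u_C)\le u_C+3g_C .
\]

Sum the claim over $C$, and use \eqref{gap}, \eqref{exc} and $|\psi'|\le3/2$. This gives
\[
|S|\Big(1+\frac1{6r}-3rn^{-1/2}\Big)\le|U|+3\kappa\sum g_C .
\]
The mass in question is $\kappa\sum g_C$, and $r^2n^{-1/2}\to0$, so the lemma follows.
\end{proof}

\subsection{Choosing the routes}
A \textit{source} is a pair $(c,x)$, where $c$ is a color and $x\in L_\ell\cup L_{n-\ell}$ for some $\ell<r$. At each source, draw $q=\lceil n^{0.15}\rceil$ independent uniformly random $(c,\ell)$-routes with end $x$. The \textit{far end} of such a route is its end other than $x$. A route $\gamma$ at this source is \textit{spoiled} by a route $\gamma'$ if at least one of the following holds:
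\begin{itemize}
\item $\gamma$ and $\gamma'$ clash;
\item $\gamma$ is light, and its far end is a joint of $\gamma'$;
\item $\gamma$ and $\gamma'$ are both light and have the same ends.
\end{itemize}
Discard each draw which is spoiled by a draw made at a different source.

\begin{lem}\label{draws}
With positive probability, both of the following hold.
\begin{enumerate}
\item At each source, at most $q/(50r)$ draws are discarded.
\item For all $c,\ell,S,U$ as in Lemma \ref{expand} with $|U|<|S|$, in either order of the levels, at least $q|S|/(40r)$ of the draws at the sources $(c,x)$, $x\in S$, are light and have far end outside $U$.
\end{enumerate}
\end{lem}
\begin{proof}
For (2), Lemma \ref{expand} and Chernoff's bound give failure probability at most $\exp(-qs/(160r))$ for fixed $S,U$ with $|S|=s$. For each color, level and $s$ there are at most $n^{2rs}$ choices of $S,U$. Since $q/(r^2\lambda)\to\infty$, a union bound shows that (2) holds with probability $1-o(1)$.

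For (1), fix a source. By Lemma \ref{clash}, a given route at this source is spoiled by routes of total mass at most $n^{-0.8}+2kr/n+k\theta\le2k\theta$. Conversely, a given route $\gamma'$ spoils routes at this source of total mass at most $n^{-0.8}+\theta\le2\theta$. This is because the last two kinds of spoiling require a light route whose far end is the unique element of $\gamma'$ in that level.

The expected number of times a route is drawn is $2q$ times its mass. So the mass spoiled at our source by the draws at all other sources is bounded by a sum of independent variables in $[0,2\theta]$, with mean at most $4qk\theta$. By (P1), it exceeds $32qk\theta$ with probability at most $e^{-16qk}$.

Condition on draws at the other sources for which this does not happen. Our $q$ draws are then discarded independently, each with probability at most $32qk\theta=o(1/r)$. By (P1), more than $q/(50r)$ of them are discarded with probability at most $\exp(-q/(50r))$. There are at most $2kn^r$ sources, so a union bound applies again.
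\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Fix draws as in Lemma \ref{draws}. For each color $c$, choose one undiscarded draw at $(c,\varnothing)$. Then take $\ell=1,\ldots,r-1$ in order. Call a set of $L_\ell\cup L_{n-\ell}$ \textit{free} if it lies on no route of color $c$ chosen so far. The two levels contain the same number $t$ of free sets. Form a bipartite graph on the free sets, whose edges are the undiscarded light $(c,\ell)$-draws with both ends free.

A set which is not free is a joint of a draw made at an earlier level. So an undiscarded light draw made at a free set has a free far end. By Lemma \ref{draws}, any family $S$ of at most $2N_\ell/3$ free sets on one side therefore has at least $|S|$ neighbors.

This implies Hall's condition for all $S$. If a larger $S$ had fewer than $|S|$ neighbors, we could choose $t-|S|+1\le2N_\ell/3$ non-neighbors of $S$ on the other side, and these would have at most $t-|S|$ neighbors. So the graph has a perfect matching, and we choose its routes.

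All chosen routes come from different sources, so none of them spoils another. Those of color $c$ have no common joints. Hence they have different trunks, and by construction they cover each set outside the levels $r,\ldots,n-r$ exactly once. Replacing their trunks by them gives a symmetric chain decomposition of $Q_n$ for each color.

It remains to compare two chains of different colors. If they share no element outside the levels $r,\ldots,n-r$, they share at most one element by Theorem \ref{inner}. Otherwise they are routes $\gamma,\gamma'$, with bottoms in levels $\ell\ge\ell'$, say. They do not clash, so their trunks are disjoint and they have no common joint. Thus every common element is an end of $\gamma$.

Suppose both ends of $\gamma$ are common and $\ell\ge1$, so that $\gamma$ is light. If $\ell>\ell'$, the far end of $\gamma$ is a joint of $\gamma'$. If $\ell=\ell'$, the routes are both light and have the same ends. Either way $\gamma'$ spoils $\gamma$, a contradiction. So two common elements occur only when $\ell=\ell'=0$, and then they are exactly $\varnothing$ and $[n]$.
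\end{proof}

\end{document}
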